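\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tor}{\mathbb{T}^2}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\eo}{\mathbf{e}_1}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title[A short construction of Euler flows with vorticity in Hardy spaces]{A short construction of compactly supported anomalous 2D Euler flows with vorticity in Hardy spaces}
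\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buck and Modena \cite{BM2} proved that, for every $p\in(0,1)$, the 2D Euler equations have compactly supported weak solutions with prescribed kinetic energy and vorticity in the real Hardy space $H^p(\R^2)$. We give a short and elementary proof of their theorem. It rests on two observations. First, a single explicit perturbation, made of second derivatives of $\log(r^2+|x|^2)$, converts a fixed fraction of the Reynolds stress into kinetic energy and needs no correctors. Second, the moment conditions required for small $p$ can be imposed after the iteration, by adding mirror images of the solution. The proof also covers all continuous nonnegative energy profiles.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result and literature overview}

This paper is about weak solutions of the incompressible Euler equations
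\begin{align}\label{euler}
\begin{cases}
\partial_t u+\dv(u\otimes u)+\nabla P=0,\\
\dv u=0
\end{cases}
\end{align}
on $[0,1]\times\R^2$. As usual, a weakly divergence-free field $u\in C([0,1],L^2(\R^2))$ is called a solution if the first equation holds when tested against divergence-free fields in $C_c^\infty((0,1)\times\R^2;\R^2)$. Our aim is a simple proof of the following result.

\begin{thm}[Main Theorem]\label{thm:main}
Let $0<p<1$ and let $e:[0,1]\to[0,\infty)$ be continuous. Then \eqref{euler} has a solution $u\in C([0,1],L^2(\R^2))$ such that
\begin{enumerate}[(i)]
\item $u(t,\cdot)=0$ a.e.\ outside $B_1(0)$ for all $t\in[0,1]$,
\item linear and angular momentum are conserved; in fact, for all $t\in[0,1]$,
\[
\int_{\R^2}u(t,x)\dx=0,\qquad \int_{\R^2}x\times u(t,x)\dx=0,
\]
\item $\int_{\R^2}|u|^2(t,x)\dx=e(t)$ for all $t\in[0,1]$,
\item $\curl u\in C([0,1],H^p(\R^2))$.
\end{enumerate}
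Moreover, given two such profiles $e_1,e_2$, the corresponding solutions can be chosen so that $u_1(t)=u_2(t)$ at every time $t$ with $e_1(t)=e_2(t)$.
\end{thm}

For smooth profiles with values in $[\frac12,1]$, and with coincidence on an interval $[0,t_0]$, this is the main theorem of Buck and Modena \cite[Theorem 1.1]{BM2}. A decreasing profile gives a solution that dissipates energy. We also recover their nonuniqueness statement.

\begin{cor}
For every $0<p<1$, two different solutions of \eqref{euler} with non-increasing energy and vorticity in $C([0,1],H^p(\R^2))$ can share their initial datum.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main} to $e_1(t)=1$ and $e_2(t)=1-\frac t2$.
\end{proof}

The background is the question of how far Yudovich's uniqueness theorem \cite{Yud} for bounded vorticity extends. Using convex integration, Bru\`e and Colombo \cite{BC} obtained nonuniqueness on the torus with vorticity in $L^{1,\infty}$. Buck and Modena treated $H^p(\R^2)$, first for $\frac23<p<1$ and without compact support \cite{BM1}, and then in the form above \cite{BM2}.

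Bru\`e, Colombo and Kumar \cite{BCK} later reached vorticity in $L^p(\tor)$ for some $p>1$, using moving Lamb--Chaplygin dipoles and time averages. Li \cite{Li} and Demmel and Wiedemann \cite{DW} adapted that scheme to integrable vorticity on $\R^2$, in order to treat vortex sheet data of arbitrary sign. Nonuniqueness with vorticity in $L^1\cap L^p$ for large $p$ is the subject of the recent preprints \cite{Choi,Coi,HQSZ}. These later works reach better local integrability of the vorticity, but their main theorems do not provide a compactly supported velocity with a prescribed energy profile. As far as we know, \cite{BM2} contains the only earlier proof of the theorem considered here.

\subsection{Novelties}

The proof in \cite{BM2} cancels almost all of the Reynolds stress at each step, while keeping many moments of the vorticity equal to zero. We do neither, with the following consequences.

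\begin{enumerate}
\item The perturbation is the single explicit field \eqref{def w}. There is no splitting into a principal part and correctors, no inverse Laplacian and no antidivergence operator. The building blocks are neither elongated nor disjointly supported. They have two parameters, chosen one after the other, so there are no exponents to balance.
\item The iteration takes place in $H^q$ with $q>\frac23$, where a pointwise bound on the maximal function suffices. Smaller exponents follow by symmetry. This replaces the higher order potentials, the atomic decompositions and the Hardy estimate for sums in \cite{BM2}.
\item The statement about two profiles follows from the existence statement by superposition.
\end{enumerate}

Apart from calculus and Plancherel's theorem, we use only the textbook properties of $H^p$ recalled in Definition \ref{def:hardy}.

\section{Comments on the proof of Theorem \ref{thm:main}}

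We describe the ideas and their sources, and then fix the notation. The proof begins in Section \ref{sec:prelim}.

\subsection{Trading stress for energy}

Intermittent schemes with travelling building blocks \cite{BCV,MSa,BC,BM2} use a principal perturbation, whose square cancels the stress, together with a small time corrector of the kind introduced in \cite{BV}. We discard the principal perturbation. Instead, we take a field with the form of the time corrector and make it large enough to carry energy.

Let $G$ be smooth and periodic, and let $W=r\nabla^\perp\partial_2G$. If both are evaluated at $x-t\eo/r$, then
\[
\partial_tW+\dv\big((1+\Delta G)\,\eo\otimes\eo\big)=\nabla\partial_1^2G .
\]
Thus adding the velocity $W$ replaces the constant stress $\eo\otimes\eo$ by $(1+\Delta G)\,\eo\otimes\eo-W\otimes W$, up to a pressure. For a small multiple $G$ of a truncated $\log(r^2+|x|^2)$, we have $3|W|^2\le 1+\Delta G$. The new stress then becomes positive semidefinite once we add $\frac32W_2^2\,\Id$. Since only a quarter of the energy of $W$ lies in the component $W_2$, the mean trace of the stress drops from $1$ to $1-\frac14\int_{\tor}|W|^2$. Hence the quantity
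\[
\int|u|^2+4\tr R
\]
is unchanged, while the kinetic energy grows by an amount that stays bounded below as $r\to0$. In the same limit the vorticity becomes small in $H^q$.

Several ingredients are borrowed. Localizing solutions of a linear system through a potential, and gaining only part of the missing energy at each step, is the strategy of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}. Our subsolutions and the contraction of the energy gap are modelled on those of Sattig and Sz\'ekelyhidi \cite{SS}, whose perturbation step relies on the earlier schemes with full cancellation. Formula \eqref{def w} has the shape of the first Ansatz for the time corrector in \cite[Section 2.1.1]{BM2}. The field $W$ is a round vortex dipole, and such dipoles were introduced as building blocks in \cite{BCK}. Unlike theirs, ours need not be close to a solution of \eqref{euler}. Treating rank-one pieces one at a time goes back to Nash \cite{Nash}.

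\subsection{Vanishing moments by reflection}

A compactly supported element of $H^p(\R^2)$ has vanishing moments up to order $2(\frac1p-1)$. For $p>\frac23$ this is automatic for the curl of a compactly supported field. For smaller $p$, we place a solution in a narrow sector and reflect it around the origin. The copies have disjoint supports, so their sum is again a solution. Its vorticity is odd across $N$ lines and therefore annihilates all polynomials of degree less than $N$. This is the classical method of images. Discrete symmetries were used in a similar spirit by Brandolese \cite{Bra} to obtain rapidly decaying Navier--Stokes flows.

\subsection{Notation}
\begin{enumerate}[(a)]
\item We write $\eo=(1,0)$, $\nabla^\perp=(\partial_2,-\partial_1)$ and $\curl v=\partial_1v_2-\partial_2v_1$, so that $\langle\curl v,\phi\rangle=\int v\cdot\nabla^\perp\phi$. We abbreviate $B_\rho=B_\rho(0)$.
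\item For a symmetric matrix $A$, the symbol $|A|$ is the Frobenius norm, and $A\ge0$ means positive semidefinite. We always have $A+|A|\Id\ge0$. If $A\ge0$, then $|A|\le\tr A$.
\item Functions on $\tor$ are $\Z^2$-periodic functions on $\R^2$, and $\int_{\tor}$ is the integral over $[-\frac12,\frac12]^2$. Integrals and norms with no domain indicated are taken over $\R^2$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Hardy spaces}

\begin{dfn}[Hardy spaces]\label{def:hardy}
Fix a radial $\Psi\in C_c^\infty(B_1)$ with $\int\Psi=1$, and put $\Psi_\zeta=\zeta^{-2}\Psi(\cdot/\zeta)$. For $0<p<1$, the space $H^p(\R^2)$ consists of the tempered distributions $f$ with
\[
\|f\|_{H^p}:=\|m_\Psi f\|_{L^p}<\infty,\qquad\text{where } m_\Psi f(x):=\sup_{\zeta>0}|\Psi_\zeta*f(x)|.
\]
This space is independent of $\Psi$, is complete for the metric $\|f-g\|_{H^p}^p$, and embeds continuously in $\mathcal S'(\R^2)$; see \cite[Section 6.4]{Gra}. Since $\Psi$ is radial, $\|\cdot\|_{H^p}$ is invariant under rotations and reflections.
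\end{dfn}

\begin{lemma}[Lowering the exponent]\label{lem:tail}
Let $N\ge1$ be an integer and let $\frac2{N+2}<p\le q<1$. Suppose that $v\in L^1(\R^2;\R^2)$ vanishes outside $B_1$, and that $\int v\cdot\nabla^\perp Q=0$ for all polynomials $Q$ of degree less than $N$. Then
\[
\|\curl v\|_{H^p}\le C(N,p,q)\big(\|m_\Psi\curl v\|_{L^q(B_2)}+\|v\|_{L^1}\big).
\]
\end{lemma}
\begin{proof}
On $B_2$ we use H\"older's inequality. For $|x|\ge2$, put $\phi(y)=\Psi_\zeta(x-y)$. Then $\Psi_\zeta*\curl v(x)=\int v\cdot\nabla^\perp\phi$, which vanishes unless $\zeta\ge|x|/2$. By assumption we may subtract from $\phi$ its Taylor polynomial $Q$ of degree $N-1$ at the origin. Since $|\nabla(\phi-Q)|\le C\zeta^{-N-2}$ on $B_1$, we get
\[
m_\Psi\curl v(x)\le C\|v\|_{L^1}|x|^{-N-2}\qquad\text{for }|x|\ge2.
\]
The right-hand side belongs to $L^p(\R^2\setminus B_2)$ because $p(N+2)>2$.
\end{proof}

For $N=1$ the moment condition is empty. In particular,
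\begin{align}\label{smooth hardy}
\|\curl v\|_{H^q}\le C(q)\|v\|_{C^1}\qquad\text{for }v\in C_c^1(B_1;\R^2)\text{ and }\tfrac23<q<1.
\end{align}

\subsection{Two elementary tools}

For a smooth scalar function $h$, the divergence-free field $\nabla^\perp\partial_2h=(\partial_2^2h,-\partial_1\partial_2h)$ can be written in two ways:
\begin{align}\label{identity}
\nabla^\perp\partial_2h=\Delta h\,\eo-\nabla\partial_1h=\dv T[h],\qquad\text{where }
T[h]:=\begin{pmatrix}0&\partial_2h\\ \partial_2h&-2\partial_1h\end{pmatrix}.
\end{align}
We also need the standard averaging property of periodic functions; compare \cite[Lemma 2.6]{MSz}.

\begin{lemma}[Averaging]\label{lem:avg}
Let $F\in C(\tor)$, $\lambda\ge1$, $x_0\in\R^2$ and $a\in C_c^1(B_\rho)$. Then
\begin{align*}
\int_{B_\rho}|F(\lambda(x-x_0))|\dx&\le C(\rho)\|F\|_{L^1(\tor)},\\
\Big|\int a(x)F(\lambda(x-x_0))\dx-\int a\dx\int_{\tor}F\dy\Big|&\le\frac{C(\rho)}{\lambda}\|\nabla a\|_{L^\infty}\|F\|_{L^1(\tor)}.
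\end{align*}
\end{lemma}
\begin{proof}
Cover $B_\rho$ by at most $C(\rho)\lambda^2$ non-overlapping squares of side $1/\lambda$. On each square, the integral of $F(\lambda(\cdot-x_0))$ is $\lambda^{-2}\int_{\tor}F$, and the same holds for $|F|$. On each square, moreover, $a$ differs from its mean by at most $2\lambda^{-1}\|\nabla a\|_{L^\infty}$. Now sum over the squares.
\end{proof}

\section{Main Proposition}\label{sec:mainprop}

We now state the iteration step and deduce Theorem \ref{thm:main} from it. Fix $q\in(\frac23,1)$, an open ball $B\subset B_1$ and a continuous function $e:[0,1]\to[0,\infty)$. Let $I=\{t\in[0,1]:e(t)>0\}$.

\begin{dfn}[Subsolutions]
A subsolution is a pair $(u,R)$ defined on $[0,1]\times\R^2$ and supported in a compact subset of $I\times B$, with the following properties. The field $u$ is smooth and divergence-free, and $R$ is a continuous field of symmetric matrices with $R\ge0$. For some continuous function $P$,
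\begin{align}\label{reynolds}
\partial_tu+\dv(u\otimes u+R)+\nabla P=0
\end{align}
in the sense of distributions. Finally,
\begin{align}\label{strict}
E_{u,R}(t):=\int\big(|u|^2+4\tr R\big)(t,x)\dx<e(t)\qquad\text{for all }t\in I.
\end{align}
\end{dfn}

We call $\gamma_u(t):=e(t)-\|u(t)\|_{L^2}^2$ the energy gap. By \eqref{strict} it controls the stress:
\begin{align}\label{gap controls R}
0\le4\|R(t)\|_{L^1}\le\gamma_u(t)\qquad\text{for all }t\in[0,1].
\end{align}

\begin{prop}[Main Proposition]\label{prop:main}
There is an absolute constant $c\in(0,1)$ with the following property. For every subsolution $(u_0,R_0)$ and every $\delta>0$, there is a subsolution $(u_1,R_1)$ such that, for all $t\in[0,1]$,
\begin{enumerate}[(i)]
\item $\gamma_{u_1}(t)\le(1-c)\gamma_{u_0}(t)+\delta$,
\item $\|(u_1-u_0)(t)\|_{L^2}^2\le\gamma_{u_0}(t)+\delta$,
\item $\|\curl(u_1-u_0)(t)\|_{H^q}^q\le\delta$.
\end{enumerate}
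\end{prop}

The proof occupies Sections \ref{sec:block} to \ref{sec:proof}.

\begin{cor}[Solutions in a ball]\label{cor:ball}
For all $q$, $B$ and $e$ as above, \eqref{euler} has a solution $u\in C([0,1],L^2)$ which vanishes outside $B$, satisfies $\|u(t)\|_{L^2}^2=e(t)$ for all $t$, and has $\curl u\in C([0,1],H^q)$.
\end{cor}
\begin{proof}
Let $a_n=(1+\max e)(1-\frac c2)^n$. Start from the subsolution $(u_0,R_0)=(0,0)$, and obtain $(u_{n+1},R_{n+1})$ from $(u_n,R_n)$ by Proposition \ref{prop:main} with $\delta=\frac c2a_n$. By (i) and induction, $\gamma_{u_n}\le a_n$. Hence (ii), (iii) and \eqref{gap controls R} give, uniformly in time,
\[
\|u_{n+1}-u_n\|_{L^2}^2\le2a_n,\qquad\|\curl(u_{n+1}-u_n)\|_{H^q}^q\le a_n,\qquad\|R_n\|_{L^1}\le a_n.
\]
So $u_n$ converges in $C([0,1],L^2)$ to a divergence-free field $u$ which vanishes outside $B$ and has energy $e$. Testing \eqref{reynolds} with divergence-free fields and passing to the limit shows that $u$ solves \eqref{euler}. By \eqref{smooth hardy}, each $\curl u_n$ lies in $C([0,1],H^q)$, and the sequence is Cauchy in that space. Its limit is $\curl u$, since $H^q$ embeds in $\mathcal S'$.
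\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat two profiles $e_1,e_2$ at once; for a single profile, take $e_1=e_2=e$. Let $q=\max\{p,\frac34\}$ and choose an integer $N\ge3$ with $p(N+2)>2$.

The $N$ lines through the origin at angles $k\pi/N$ cut $B_1$ into $2N$ open sectors. The reflections in these lines generate a group $\Gamma\subset O(2)$ of order $2N$, which permutes the sectors simply transitively. Choose two disjoint balls $B,B'$ inside one sector, and put $e_0=\min\{e_1,e_2\}$. Corollary \ref{cor:ball} provides a solution $v_0$ in $B$ with energy $\frac{e_0}{2N}$, and solutions $v_1,v_2$ in $B'$ with energies $\frac{e_1-e_0}{2N}$ and $\frac{e_2-e_0}{2N}$. For $i=1,2$ define
\[
u_i=\sum_{g\in\Gamma}(v_0+v_i)^g,\qquad\text{where } v^g(t,x):=g\,v(t,g^{-1}x).
\]
The map $v\mapsto v^g$ preserves solutions of \eqref{euler}. Thus $u_i$ is a sum of $4N$ solutions living in pairwise disjoint balls. It is therefore a solution, and it satisfies (i) and (iii). If $e_1(t)=e_2(t)$, then $v_1(t)=v_2(t)=0$, and so $u_1(t)=u_2(t)$.

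Next, $\curl v^g=(\det g)\,(\curl v)\circ g^{-1}$. Hence $\curl u_i\in C([0,1],H^q)$, and for every polynomial $Q$
\[
\int u_i(t)\cdot\nabla^\perp Q\dx=\big\langle\curl(v_0+v_i)(t),\widetilde Q\big\rangle,\qquad\text{where }\widetilde Q:=\sum_{g\in\Gamma}(\det g)\,Q\circ g.
\]
The polynomial $\widetilde Q$ is odd under each of the $N$ reflections, so it vanishes on $N$ distinct lines. If $\deg Q<N$, this forces $\widetilde Q=0$. The choices $Q=x_1$, $x_2$ and $|x|^2$ give (ii). Finally, Lemma \ref{lem:tail} applies to $u_i(t)$ and to $u_i(t)-u_i(s)$. It shows that $\curl u_i(t)\in H^p$ and that
\[
\|\curl(u_i(t)-u_i(s))\|_{H^p}\le C\big(\|\curl(u_i(t)-u_i(s))\|_{H^q}+\|u_i(t)-u_i(s)\|_{L^2}\big).
\]
This proves (iv).
\end{proof}

\section{The building block}\label{sec:block}

Fix a radial cutoff $\theta\in C_c^\infty(B_{1/2})$ with $\theta=1$ on $B_{1/4}$. For $\kappa\in(0,1)$ and $r\in(0,\frac14]$, define the smooth periodic function $G$ and the smooth periodic field $W=(W_1,W_2)$ by
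\[
G(y)=\kappa\,\theta(y)\log(r^2+|y|^2)\quad\text{for }y\in[-\tfrac12,\tfrac12]^2,\qquad W=r\nabla^\perp\partial_2G.
\]

\begin{lemma}[Building block]\label{lem:block}
There are absolute constants $\kappa\in(0,1)$ and $C$ such that, for all $r\in(0,\frac14]$,
\begin{enumerate}[(i)]
\item $\sum_{j=0}^k|\nabla^jG(y)|\le C(r+|y|)^{-k}$ for $y\in[-\frac12,\frac12]^2$ and $k=1,2,3$,
\item $3|W|^2\le1+\Delta G$,
\item the number $\beta:=\int_{\tor}|W|^2$ satisfies $\kappa^2\le\beta\le1$, and $\int_{\tor}W_2^2=\frac\beta4$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work on $[-\frac12,\frac12]^2$, where $r+|y|\le1$. In this proof, $C$ is independent of both $r$ and $\kappa$.

Let $L=\log(r^2+|y|^2)$, so that $|L|\le C(r+|y|)^{-1}$. For $k\ge1$, the function $\nabla^kL$ is homogeneous of degree $-k$ in $(r,y)$, and so $|\nabla^kL|\le C(r+|y|)^{-k}$. This gives (i) with the constant $C\kappa$.

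Since $\Delta L=4r^2(r^2+|y|^2)^{-2}$, we have
\[
1+\Delta G\ge1-C\kappa+\frac{4\kappa r^2}{(r+|y|)^4},\qquad 3|W|^2\le\frac{C\kappa^2r^2}{(r+|y|)^4}.
\]
The first inequality holds on $B_{1/4}$ because $G=\kappa L$ there. It holds elsewhere because both $\Delta G$ and the fraction are then $O(\kappa)$. The second inequality follows from (i). We fix $\kappa$ so small that $C\kappa\le1$, and (ii) follows.

Integrating (ii) gives $\beta\le1$. The function $\theta L\in C_c^\infty(\R^2)$ is radial, and hence so is its Fourier transform. The means of $\sin^4$ and $\sin^2\cos^2$ over the circle are $\frac38$ and $\frac18$. Since $W=r(\partial_2^2G,-\partial_1\partial_2G)$, Plancherel's theorem on $\R^2$ yields
\[
\int_{\tor}W_1^2=\frac38r^2\int_{\tor}(\Delta G)^2,\qquad\int_{\tor}W_2^2=\frac18r^2\int_{\tor}(\Delta G)^2.
\]
Thus $\int_{\tor}W_2^2=\frac\beta4$. Finally, $\Delta G\ge\kappa r^{-2}$ on $B_r$, so that $\beta\ge\frac\pi2\kappa^2\ge\kappa^2$.
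\end{proof}

\section{The perturbation}\label{sec:pert}

The next proposition treats one rank-one piece of the stress. We prove it in this section and the two that follow.

\begin{prop}[One rank-one piece]\label{prop:piece}
Let $\chi\in C_c^\infty(\R\times\R^2;[0,1])$, $\xi\in\R^2$ and $\eta>0$. There are a smooth divergence-free field $w$, a continuous symmetric matrix field $S\ge0$ and a continuous function $P$, all supported in $\supp\chi$, such that
\begin{align}\label{piece eq}
\partial_tw+\dv(w\otimes w+S)+\nabla P=\dv(\chi\,\xi\otimes\xi)
\end{align}
and, at every time,
\begin{enumerate}[(i)]
\item $\int(|w|^2+4\tr S)\dx\le4|\xi|^2\int\chi\dx+\eta$,
\item $\int|w|^2\dx\ge\kappa^2|\xi|^2\int\chi^2\dx-\eta$,
\item $\|w\|_{L^1}+\|\curl w\|_{H^q}^q\le\eta$.
\end{enumerate}
\end{prop}

The case $\xi=0$ is trivial, and the statement is invariant under rotations. Moreover, let $s>0$ and suppose that $(w,S,P)$ works for $\chi(t/s,x)$ and $\eo$. Then $(sw,s^2S,s^2P)(st,x)$ works for $\chi$ and $s\eo$, with $\eta$ multiplied by a constant depending on $s$. So we may assume $\xi=\eo$.

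Fix $\rho$ with $\supp\chi\subset\R\times B_\rho$. Let $\lambda\ge1$ and $r\in(0,\frac14]$. For a periodic function $F$, write
\[
F_\lambda(t,x):=F\big(\lambda(x-t\eo/r)\big).
\]
We define
\begin{align}\label{def w}
h=\lambda^{-2}\chi\,G_\lambda,\qquad w=r\nabla^\perp\partial_2h.
\end{align}
The field $w$ is smooth, divergence-free and supported in $\supp\chi$. Since $(r\partial_t+\partial_1)G_\lambda=0$, we also have
\begin{align}\label{def f}
f:=(r\partial_t+\partial_1)h=\lambda^{-2}(r\partial_t\chi+\partial_1\chi)\,G_\lambda.
\end{align}

\begin{lemma}[Estimates of the perturbation]\label{lem:leibniz}
There is a constant $C(\chi)$, independent of $t$, $r$ and $\lambda$, such that
\[
\|w\otimes w-\chi^2W_\lambda\otimes W_\lambda\|_{L^1}+\|\Delta h-\chi(\Delta G)_\lambda\|_{L^1}+\|\nabla f\|_{L^1}\le\frac{C(\chi)}\lambda.
\]
\end{lemma}
\begin{proof}
All functions to be estimated vanish outside $B_\rho$. Let $F=|G|+|\nabla G|$. By Lemma \ref{lem:block}(i), $\int_{\tor}F\le C$ and $rF\le C$. The product rule gives
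\[
|\nabla^2h-\chi(\nabla^2G)_\lambda|+|\nabla f|\le C(\chi)\lambda^{-1}F_\lambda.
\]
Together with Lemma \ref{lem:avg}, this bounds the second and third terms. It also shows that $|w-\chi W_\lambda|\le C(\chi)\lambda^{-1}$ pointwise. This bounds the first term, because $\|\chi W_\lambda\|_{L^1}\le C(\chi)$ by Lemmas \ref{lem:avg} and \ref{lem:block}(iii).
\end{proof}

\section{Estimate of the curl in Hardy space}

\begin{lemma}[Curl of $w$]\label{lem:curl}
With $C=C(\chi,\lambda,q)$ independent of $t$ and $r$,
\[
\|w(t)\|_{L^1}\le Cr|\log r|,\qquad\|\curl w(t)\|_{H^q}^q\le Cr^{2-2q}|\log r|^q.
\]
\end{lemma}
\begin{proof}
Fix $t$. Let $Z$ be the set of points of $t\eo/r+\lambda^{-1}\Z^2$ that lie in $B_{\rho+1}$. It has at most $C$ elements, and it contains the lattice points nearest to any $x\in B_\rho$. Put $d(x)=r+\dist(x,Z)$. By \eqref{def w} and Lemma \ref{lem:block}(i),
\[
|w|\le Cr\,d^{-2},\qquad|\nabla w|\le Cr\,d^{-3}\qquad\text{on }\R^2.
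\]
Integrating the first bound over $B_\rho$ gives the $L^1$ estimate.

Now let $x\in\R^2$ and $\zeta>0$. If $\zeta\le d(x)/2$, then $d\ge d(x)/2$ on $B_\zeta(x)$, and therefore $|\Psi_\zeta*\curl w(x)|\le Cr\,d(x)^{-3}$. If $\zeta>d(x)/2$, we move the derivative onto $\Psi_\zeta$ and get $|\Psi_\zeta*\curl w(x)|\le C\zeta^{-3}\|w\|_{L^1}$. The two cases together show that
\[
m_\Psi\curl w\le Cr|\log r|\,d^{-3}.
\]
Since $3q>2$, we have $\int d^{-3q}\dx\le C\int(r+|x|)^{-3q}\dx\le Cr^{2-3q}$. The claim follows.
\end{proof}

\section{The new error}

\subsection{Definition of the new error and the new pressure}

By \eqref{def w}, \eqref{def f} and the two identities in \eqref{identity},
\begin{align}\label{linear eq}
\partial_tw=\nabla^\perp\partial_2f-\partial_1\nabla^\perp\partial_2h=\dv\big(T[f]-\Delta h\,\eo\otimes\eo\big)+\nabla\partial_1^2h.
\end{align}
We define a main term $S_0$ and a remainder $D$ by
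\begin{align*}
S_0&=\chi(1+\Delta G)_\lambda\,\eo\otimes\eo-\chi^2\big(W\otimes W-\tfrac32W_2^2\,\Id\big)_\lambda,\\
D&=\big(\Delta h-\chi(\Delta G)_\lambda\big)\,\eo\otimes\eo-\big(w\otimes w-\chi^2W_\lambda\otimes W_\lambda\big)-T[f],
\end{align*}
and we set
\[
S=S_0+D+|D|\Id,\qquad P=-\partial_1^2h-\tfrac32\chi^2(W_2^2)_\lambda-|D|.
\]
Both are continuous and supported in $\supp\chi$, and
\[
w\otimes w+S+P\,\Id=(\chi+\Delta h)\,\eo\otimes\eo-T[f]-\partial_1^2h\,\Id.
\]
Taking the divergence and adding \eqref{linear eq} gives \eqref{piece eq}.

\subsection{Estimates of the new error}

\begin{lemma}[Positivity and energy balance]\label{lem:error}
We have $S\ge0$. Moreover, with $C(\chi)$ independent of $t$, $r$ and $\lambda$,
\[
\Big|\int|w|^2\dx-\beta\int\chi^2\dx\Big|+\Big|\int\tr S\dx-\int\Big(\chi-\frac\beta4\chi^2\Big)\dx\Big|\le\frac{C(\chi)}\lambda.
\]
\end{lemma}
\begin{proof}
Lemma \ref{lem:block}(ii) and $0\le\chi\le1$ give $\chi(1+\Delta G)_\lambda\ge3\chi^2(W_1^2)_\lambda$. Hence
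\[
S_0\ge\chi^2\begin{pmatrix}2W_1^2&-W_1W_2\\-W_1W_2&\frac12W_2^2\end{pmatrix}_{\!\lambda}\ge0,
\]
since the last matrix has nonnegative trace and zero determinant. Thus $S\ge0$.

By Lemma \ref{lem:leibniz}, we may replace $|w|^2$ by $\chi^2(|W|^2)_\lambda$ and $\tr S$ by
\[
\tr S_0=\chi(1+\Delta G)_\lambda-\chi^2(|W|^2)_\lambda+3\chi^2(W_2^2)_\lambda,
\]
at the cost of an error $C(\chi)/\lambda$ in $L^1$. The periodic functions $1+\Delta G$, $|W|^2$ and $W_2^2$ are nonnegative and have means $1$, $\beta$ and $\frac\beta4$. In particular, their $L^1(\tor)$ norms are at most $1$ for every $r$. The estimate now follows from Lemma \ref{lem:avg}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:piece}]
It remains to choose the two parameters. By Lemma \ref{lem:error} and $\beta\ge\kappa^2$, we can fix $\lambda$ so large that (i) and (ii) hold for every $r\in(0,\frac14]$. By Lemma \ref{lem:curl} and $q<1$, we can then take $r$ so small that (iii) holds.
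\end{proof}

\section{Proof of the main proposition}\label{sec:proof}

Let a subsolution $(u_0,R_0)$ and $\delta>0$ be given, and write $E=E_{u_0,R_0}$. We prove Proposition \ref{prop:main} with $c=\kappa^2/32$.

\medskip
\noindent\emph{Step 1: Filling the gap with stress.}
Take $0\le\vartheta\in C_c(B)$ with $\int\vartheta=1$, and add to $R_0$ the matrix field
\[
\tfrac18\big(e(t)-E(t)-\tfrac\delta2\big)_+\,\vartheta(x)\,\Id.
\]
It is supported in the compact set $\{e\ge\frac\delta2\}\times\supp\vartheta\subset I\times B$, and its divergence is a gradient. It changes $E$ into $\max\{E,e-\frac\delta2\}$, so the result is again a subsolution. We may therefore assume that
\begin{align}\label{filled}
4\int\tr R_0(t,x)\dx\ge\gamma_{u_0}(t)-\tfrac\delta2\qquad\text{for all }t\in[0,1].
\end{align}
Fix compact sets $J\subset I$ and $K\subset B$ such that $J\times K$ is a neighbourhood of $\supp(u_0,R_0)$ relative to $[0,1]\times\R^2$. By \eqref{strict} there is $\sigma>0$ with $E\le e-\sigma$ on $J$.

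Let $\eps>0$, to be chosen at the end. In the remaining steps $C$ is an absolute constant, and all estimates hold for every $t\in[0,1]$.

\medskip
\noindent\emph{Step 2: Splitting into rank-one pieces.}
We claim that there are cutoffs $\chi_1,\dots,\chi_n\in C_c^\infty(\R\times\R^2;[0,1])$ and vectors $\xi_1,\dots,\xi_n\in\R^2$ such that $\supp\chi_j\cap([0,1]\times\R^2)\subset J\times K$ and
\begin{align}\label{decomp}
\Big|R_0-\sum_j\chi_j\,\xi_j\otimes\xi_j\Big|\le\eps,\qquad\sum_j\chi_j^2|\xi_j|^2\ge\frac18\tr R_0-\eps\qquad\text{on }[0,1]\times\R^2.
\end{align}
Take a smooth partition of unity $(\phi_i)$ of $\R^3$, built from products of one-dimensional ones on a fine grid, with at most $8$ functions nonzero at any point. Then $\sum_i\phi_i^2\ge\frac18$ by the Cauchy--Schwarz inequality. Keep only the finitely many $\phi_i$ whose support contains a point $z_i\in\supp R_0$. For these we still have
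\[
\sum_i\phi_iR_0=R_0,\qquad\sum_i\phi_i^2\tr R_0\ge\frac18\tr R_0.
\]
If the grid is fine enough, the condition on the supports holds. By uniform continuity, we may also arrange that replacing $R_0$ by $R_0(z_i)$ in the $i$-th term changes each sum by at most $\eps$. Since $R_0(z_i)\ge0$, the spectral theorem gives $R_0(z_i)=\xi\otimes\xi+\xi'\otimes\xi'$ for two vectors $\xi,\xi'$. Listing each $\phi_i$ twice, once with each vector, proves the claim.

\medskip
\noindent\emph{Step 3: Adding the perturbations.}
Put $v_0=u_0$. For $j=1,\dots,n$ in turn, let $(w_j,S_j)$ be given by Proposition \ref{prop:piece} for $\chi_j$, $\xi_j$ and
\[
\eta_j=\frac{\eps}{n\,(1+\sup|v_{j-1}|)},
\]
and set $v_j=v_{j-1}+w_j$ on $[0,1]\times\R^2$. Define $u_1=v_n$. Then
\begin{align}\label{square}
u_1\otimes u_1=u_0\otimes u_0+\sum_jw_j\otimes w_j+X,\qquad X:=\sum_j(v_{j-1}\otimes w_j+w_j\otimes v_{j-1}).
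\end{align}
By Proposition \ref{prop:piece}(iii) and the choice of $\eta_j$,
\begin{align}\label{small}
\|X\|_{L^1}\le2\eps,\qquad\|u_1-u_0\|_{L^1}+\|\curl(u_1-u_0)\|_{H^q}^q\le\eps.
\end{align}
We define the new stress by
\[
R_1=\sum_jS_j+Y+|Y|\Id,\qquad Y:=R_0-\sum_j\chi_j\,\xi_j\otimes\xi_j-X.
\]
It is continuous and symmetric with $R_1\ge0$, and $(u_1,R_1)$ is supported in $J\times K$. Adding the $n$ equations \eqref{piece eq} to the equation for $(u_0,R_0)$ and using \eqref{square}, we see that $(u_1,R_1)$ solves \eqref{reynolds} with a continuous pressure. By \eqref{decomp} and \eqref{small}, $\|Y\|_{L^1}\le C\eps$.

\medskip
\noindent\emph{Step 4: Conclusion.}
Take the trace in \eqref{square} and integrate. By Proposition \ref{prop:piece}(i) and \eqref{decomp},
\[
E_{u_1,R_1}\le\|u_0\|_{L^2}^2+4\sum_j|\xi_j|^2\int\chi_j\dx+C\eps\le E+C\eps.
\]
If $C\eps<\sigma$, this is less than $e$ on $J$. On $I\setminus J$ we have $E_{u_1,R_1}=0<e$. So $(u_1,R_1)$ is a subsolution.

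In the same way, Proposition \ref{prop:piece}(ii), \eqref{decomp} and \eqref{filled} give
\[
\gamma_{u_0}-\gamma_{u_1}\ge\kappa^2\sum_j|\xi_j|^2\int\chi_j^2\dx-C\eps\ge\frac{\kappa^2}8\int\tr R_0\dx-C\eps\ge c\,\gamma_{u_0}-\frac\delta2-C\eps.
\]
Finally, since $\gamma_{u_1}\ge0$, estimate \eqref{small} yields
\[
\|u_1-u_0\|_{L^2}^2=\gamma_{u_0}-\gamma_{u_1}-2\int u_0\cdot(u_1-u_0)\dx\le\gamma_{u_0}+2\eps\sup|u_0|.
\]
For $\eps$ small enough, the last two displays give (i) and (ii), and \eqref{small} gives (iii). Proposition \ref{prop:main} is proved, and with it Theorem \ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{Bra} L.~Brandolese, \emph{Space-time decay of Navier--Stokes flows invariant under discrete rotation groups}, Math. Ann. 329 (2004).

\bibitem{BC} E.~Bru\`e and M.~Colombo, \emph{Nonuniqueness of solutions to the Euler equations with vorticity in a Lorentz space}, Comm. Math. Phys. 403 (2023); arXiv:2108.09469.

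\bibitem{BCK} E.~Bru\`e, M.~Colombo and A.~Kumar, \emph{Flexibility of two-dimensional Euler flows with integrable vorticity}, arXiv:2408.07934.

\bibitem{BM1} M.~Buck and S.~Modena, \emph{Non-uniqueness and energy dissipation for 2D Euler equations with vorticity in Hardy spaces}, J. Math. Fluid Mech. 26 (2024); arXiv:2306.05948.

\bibitem{BM2} M.~Buck and S.~Modena, \emph{Compactly supported anomalous weak solutions for 2D Euler equations with vorticity in Hardy spaces}, arXiv:2405.19214.

\bibitem{BCV} T.~Buckmaster, M.~Colombo and V.~Vicol, \emph{Wild solutions of the Navier--Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1}, J. Eur. Math. Soc. 24 (2022); arXiv:1809.00600.

\bibitem{BV} T.~Buckmaster and V.~Vicol, \emph{Nonuniqueness of weak solutions to the Navier--Stokes equation}, Ann. of Math. 189 (2019).

\bibitem{Choi} H.~Choi, \emph{Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity}, arXiv:2610.37653.

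\bibitem{Coi} M.~P.~Coiculescu, \emph{Non-uniqueness of weak solutions to the unforced two-dimensional Euler equations with vorticity in $L^1\cap L^p$}, Parts I and II, arXiv:2610.30655 and arXiv:2611.10211.

\bibitem{DS1} C.~De Lellis and L.~Sz\'ekelyhidi Jr., \emph{The Euler equations as a differential inclusion}, Ann. of Math. 170 (2009).

\bibitem{DS2} C.~De Lellis and L.~Sz\'ekelyhidi Jr., \emph{On admissibility criteria for weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 195 (2010).

\bibitem{DW} J.~Demmel and E.~Wiedemann, \emph{Existence of vortex sheets without distinguished sign}, arXiv:2612.48557.

\bibitem{Gra} L.~Grafakos, \emph{Modern Fourier Analysis}, 2nd ed., Graduate Texts in Mathematics 250, Springer, 2009.

\bibitem{HQSZ} T.~Y.~Hou, X.~Qin, P.~Song and W.~Zhang, \emph{Nonuniqueness of the 2D Euler evolutions with $L^1\cap L^p$ vorticity}, arXiv:2610.40553.

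\bibitem{Li} S.~Li, \emph{Global weak solutions to the two-dimensional Euler equations with initial vorticity of arbitrary sign}, arXiv:2611.39779.

\bibitem{MSa} S.~Modena and G.~Sattig, \emph{Convex integration solutions to the transport equation with full dimensional concentration}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020); arXiv:1902.08521.

\bibitem{MSz} S.~Modena and L.~Sz\'ekelyhidi Jr., \emph{Non-uniqueness for the transport equation with Sobolev vector fields}, Ann. PDE 4 (2018).

\bibitem{Nash} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954).

\bibitem{SS} G.~Sattig and L.~Sz\'ekelyhidi Jr., \emph{The Baire category method for intermittent convex integration}, arXiv:2305.04644.

\bibitem{Yud} V.~I.~Yudovich, \emph{Non-stationary flow of an ideal incompressible liquid}, USSR Comput. Math. Math. Phys. 3 (1963).

\end{thebibliography}
\end{document}
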